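# Density Limits on Three-body Loss of Impurities in Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three-body loss of impurities in a Bose-Einstein condensate saturates near a Feshbach resonance. The saturation value has so far been estimated by inserting the density energy scale $E_n$ into a formula for thermal gases. Here, we derive many-body bounds on this loss for a mobile impurity in an ideal condensate with zero-range interactions and $1/a\le0$. They hold to all orders in the density and for arbitrary three-body and higher-body parameters. For equal masses, the loss probability after a time $t$ is at most $1.55\,(E_nt/\hbar)^3$, and the mean lifetime is at least $0.70\,\hbar/E_n$. The onset of the loss is therefore incompatible with any constant coefficient $L_3$. A second bound depends on the scattering length and limits the height of every Efimov loss resonance. The results are compared with the measurements in $^{39}$K.

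## I. Introduction

An impurity in a Bose-Einstein condensate (BEC) is lost when it recombines with two medium atoms. For a small impurity-medium scattering length $a$, the coefficient $L_3$ of this process follows an $a^4$ law with Efimov resonances [1]. In a thermal gas its growth is cut off by the temperature, and the limiting value is known from the three-body problem [2,3]. In a BEC the cutoff is set by the density $n$, which makes it a many-body problem.

Morgen et al. [4] observed this saturation in $^{39}$K. They fitted a time-independent $L_3$ and interpolated between the $a^4$ law and a plateau. The plateau was compared with

$$L_{\max}=\frac{36\sqrt3\pi^2\hbar^5}{m^3E_n^2}=1.40\,\frac{E_n}{\hbar n^2},\tag{1}$$

obtained by replacing the thermal energy in Ref. [2] with $E_n=\hbar^2k_n^2/2m$, where $k_n=(6\pi^2n)^{1/3}$. The same scaling is used for single-component gases [5,6]. It is supported by few-body models [7], and a related rate limit was proposed for photoassociation [8].

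Closest to the present work, Colussi, Corson and D'Incao [9] found that the three-body contact of identical bosons grows as $t^2$ after a quench. Their three-atom model is restricted to $t\lesssim0.5\,t_n$, where $t_n=\hbar/E_n$. Impurity decay has also been studied variationally [10] and with a fitted complex coupling [11]. None of these approaches bounds the effect of additional medium atoms, which may cluster around the impurity and enhance the loss.

Here, we obtain such bounds. Let $M$ be the impurity mass, $\mu$ the reduced mass, $\ell=(\hbar t/2\mu)^{1/2}$, and $S(t)$ the probability that the impurity survives. For every $1/a\le0$ we show that

$$S(t)\ge\cos^2\!\big(C\,n\ell^3\big),\qquad C=\begin{cases}26,&M\ge m,\\ 38,&\text{any }M.\end{cases}\tag{2}$$

For $a<0$ and $M\ge m$ we also show that

$$S(t)\ge\cos^2\!\big(60\,n|a|\ell^2+7|a|\sqrt{n\ell}\,\big).\tag{3}$$

Each inequality holds as long as its argument is at most $\pi/2$. Neither involves a three-body parameter, an inelasticity parameter or an expansion in $n$.

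The derivation uses a speed limit of the Mandelstam-Tamm type [12]. Such limits have been applied to the overlap with the initial state after an impurity quench [13]. That overlap does not help here, since it also decays through elastic scattering and the energy variance is infinite. We instead follow the overlap with a state that scatters elastically but cannot recombine.

Section II defines the model, and Sec. III constructs this reference state. Equations (2) and (3) are derived in Sec. IV and applied to $L_3$ in Sec. V. Section VI concludes.

## II. Theoretical model

We consider one impurity, created at rest at $t=0$ in a uniform ideal BEC, in the thermodynamic limit. We set $\hbar=2\mu=1$ and $\alpha=m/(m+M)$. In the impurity frame [14], the kinetic energy is

$$K=\sum_j p_j^2+2\alpha\sum_{j<k}\mathbf p_j\cdot\mathbf p_k .\tag{4}$$

The interaction enters through the Bethe-Peierls condition

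$$\Psi=\Big(\frac1{r_j}-\frac1a\Big)\mathcal A+o(1),\qquad r_j\to0.\tag{5}$$

The limit is taken at fixed $\mathbf z_k=\mathbf r_k-\alpha\mathbf r_j$, the positions of the other atoms relative to the centre of mass of the pair. The initial state $\Psi(0)$ is the coherent state with amplitude $\sqrt n$. The vector $\Psi(t)$ describes the part of the system in which the impurity has not been lost, so that $S=\|\Psi\|^2\le1$.

We call a wave function $X$ *regular* if it has three properties:

1. It obeys Eq. (5).
2. It vanishes whenever two medium atoms are within some distance $\delta>0$ of the impurity.
3. $KX$, evaluated away from the points $r_j=0$, is normalizable.

The operator $K$ is symmetric on such functions. Our only assumption on the dynamics is that

$$i\frac{d}{dt}\langle X|\Psi(t)\rangle=\langle KX|\Psi(t)\rangle\quad\text{for all regular }X.\tag{6}$$

Equation (6) states that the Schrödinger equation holds unless two or more medium atoms meet the impurity. What happens at these points is left open. Any absorptive Efimov boundary condition [1] is allowed, as are four-body and higher parameters, even time-dependent ones. The energy need not be bounded from below.

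Finally, $h$ denotes the two-body Hamiltonian, that is, $p^2$ with the condition (5), and $h[g]$ denotes its quadratic form. We use two standard facts [15]. For $1/a\le0$ one has $h\ge0$, and $h[v]=\|\mathbf pv\|^2$ for $v$ in the Sobolev space $H^1$. The Cauchy-Schwarz inequality gives $|\langle v|hg\rangle|\le\|\mathbf pv\|\,h[g]^{1/2}$, and hence

$$\big\|\,|p|^{-1}hg\,\big\|^2\le h[g].\tag{7}$$

## III. Reference state construction

### A. Overlap inequality

Let $\Phi(t)$ be regular, let $E$ be real, and define the residual $R=(K-E-i\partial_t)\Phi$. Write $\hat\Phi=\Phi/\|\Phi\|$ and $z=\langle\hat\Phi|\Psi\rangle$. By Eq. (6),

$$i\dot z=\langle(K-i\partial_t)\hat\Phi|\Psi\rangle .$$

The component of $(K-i\partial_t)\hat\Phi$ along $\hat\Phi$ has a real coefficient and only rotates the phase of $z$. The orthogonal component has norm at most $\|R\|/\|\Phi\|$, and the orthogonal part of $\Psi$ has norm at most $(1-|z|^2)^{1/2}$. The angle $\vartheta=\arccos|z|$ therefore obeys

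$$\vartheta(t)\le\vartheta(0)+\int_0^t\frac{\|R\|}{\|\Phi\|}\,dt',\qquad S(t)\ge\cos^2\vartheta(t).\tag{8}$$

This extends by continuity to limits of regular states for which the residuals also converge.

### B. Condensate with a hole

Choose a real radial function $w\in H^2$ with $w(0)=\sqrt n$, and write the boson field as $\psi=\sqrt n-w+b$. The vacuum $|0\rangle$ of $b$ has a wave function proportional to $\prod_jf(r_j)$, where $f=1-w/\sqrt n$ vanishes at the impurity. The initial state is the coherent state $|w\rangle$ of $b$. We define

$$x=\|w\|^2,\qquad \epsilon=\tfrac13\|\mathbf pw\|^2,\qquad J=-p^2w,\qquad B_i^\dagger=b^\dagger(p_iw),$$

so that $[B_i,B_j^\dagger]=\epsilon\,\delta_{ij}$. Substitution into Eq. (4) gives the exact expression

$$\begin{aligned}K-3\epsilon={}&K_b+b^\dagger(J)+b(J)-2\alpha(\mathbf B^\dagger\!\cdot\mathbf Q+\mathbf Q\cdot\mathbf B)\\&+\alpha(\mathbf B^\dagger\!\cdot\mathbf B^\dagger+\mathbf B\cdot\mathbf B+2\mathbf B^\dagger\!\cdot\mathbf B).\end{aligned}\tag{9}$$

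Here $K_b$ is Eq. (4) for the $b$ excitations and $\mathbf Q$ is their total momentum. We take $E=3\epsilon$.

The reference state is

$$\Phi=c|0\rangle+b^\dagger(g)|0\rangle+\Phi_2,\qquad \Phi_2=\int_{\mathbf k,\mathbf q}\gamma(\mathbf k,\mathbf q)\,b_{\mathbf k}^\dagger b_{\mathbf q}^\dagger|0\rangle,\tag{10}$$

$$\gamma(\mathbf k,\mathbf q)=2\alpha\,\frac{\mathbf k\cdot\mathbf q}{k^2+q^2}\,g(k)\,w(q).\tag{11}$$

Here $\int_{\mathbf k}=\int d^3k/(2\pi)^3$, $|c|\le1$, and $g$ is a radial function in the domain of $h$.

The first two terms resemble the one-excitation polaron ansatz [16], but are built on the condensate with a hole. They allow one medium atom at a time to reach the impurity. The term $\Phi_2$ makes the hole follow the centre of mass of the colliding pair. Without it, recoil would violate Eq. (5) and the residual would be infinite.

### C. Contact condition

We now verify that $\Phi$ is a limit of regular states. The function $w$ can be approximated in $H^2$ by smooth radial functions of compact support that equal $\sqrt n$ near the origin. All estimates below are continuous under this replacement, so we may assume $f=0$ for $r<\delta$.

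For any $\lambda>0$, split $\gamma=\gamma_0+\gamma_1$ with

$$\gamma_0=2\alpha\,\frac{\mathbf k\cdot\mathbf q}{k^2+\lambda}\,g(k)\,w(q).$$

The remainder $\gamma_1$ lies in $H^2(\mathbb R^6)$ and is odd in each variable. It is therefore an $H^2$ limit of sums of products of odd functions that vanish near the origin. These contribute regular states with $\mathcal A=0$.

In all other terms, at most one factor is nonzero for $r<\delta$, so property 2 holds. For $r_j<\delta$, their wave function is proportional to

$$\big[g(r_j)-\boldsymbol\Gamma(\mathbf r_j)\cdot\mathbf Q'\big]F,\qquad \boldsymbol\Gamma=\frac{2\alpha\,\mathbf p}{p^2+\lambda}\,g ,$$

where $F=\prod_{k\ne j}f(r_k)$ and $\mathbf Q'=\sum_{k\neq j}\mathbf p_k$.

If $g=A(1/r-1/a)+o(1)$, then $\boldsymbol\Gamma=i\alpha A\hat{\mathbf r}+o(1)$. Moreover,

$$F(\{\mathbf r_k\})=(1+i\alpha\,\mathbf r_j\cdot\mathbf Q')F(\{\mathbf z_k\})+O(r_j^2).$$

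The two terms proportional to $\hat{\mathbf r}_j$ cancel, which leaves Eq. (5). Property 3 follows from the next subsection.

### D. Residual estimates

We apply Eq. (9) to Eq. (10), where $p^2g$ equals $hg$ away from contact. Let $R_N$ be the part of the residual with $N$ excitations. Several terms vanish by parity, and we obtain

$$\begin{aligned}
R_0&=\big(\langle J|g\rangle-i\dot c\big)|0\rangle+\alpha\,\mathbf B\cdot\mathbf B\,\Phi_2,\\
R_1&=b^\dagger(hg+cJ-i\dot g)|0\rangle-2\alpha\,\mathbf Q\cdot\mathbf B\,\Phi_2,\\
R_2^{\rm o}&=\alpha c\,\mathbf B^\dagger\!\cdot\mathbf B^\dagger|0\rangle-i\dot\Phi_2+2\alpha\,\mathbf B^\dagger\!\cdot\mathbf B\,\Phi_2,\\
R_3&=b^\dagger(J)\Phi_2-2\alpha\,\mathbf B^\dagger\!\cdot\mathbf Q\,\Phi_2+\alpha\,\mathbf B^\dagger\!\cdot\mathbf B^\dagger b^\dagger(g)|0\rangle,\\
R_4&=\alpha\,\mathbf B^\dagger\!\cdot\mathbf B^\dagger\Phi_2 .
\end{aligned}$$

The part $R_2^{\rm o}$ is odd in each of the two momenta.

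In the two-excitation sector, the singular term $-2\alpha\mathbf B^\dagger\!\cdot\mathbf Q\,b^\dagger(g)|0\rangle$ cancels the contribution $(k^2+q^2)\gamma$ of $K_b\Phi_2$. What remains is an even part $R_2^{\rm e}$ with kernel

$$g(k)J(q)\Big[1-\frac{4\alpha^2k^2\cos^2\theta}{k^2+q^2}\Big],$$

where $\theta$ is the angle between $\mathbf k$ and $\mathbf q$. The angular mean of the squared bracket is $1-2s/3+s^2/5$ with $0\le s\le4\alpha^2$. It is thus bounded by $\sigma^2$, where $\sigma^2=1$ for $\alpha\le1/2$ and $\sigma^2=23/15$ in general.

Put $G=\|g\|$ and $Z=\|\Phi_2\|$. A two-excitation state has norm at most $\sqrt2$ times that of its kernel. Using $\langle\cos^2\theta\rangle=1/3$ and $2kq\le k^2+q^2$, we find

$$Z\le\alpha\sqrt{2x/3}\,G,\qquad \|\mathbf Q\Phi_2\|^2\le8\alpha^2\epsilon G^2,\tag{12}$$

as well as $\|k\gamma\|\le2\alpha\sqrt\epsilon\,G$ and $\|q\gamma\|\le\alpha\sqrt\epsilon\,G$.

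The state $\mathbf Q\cdot\mathbf B\Phi_2$ has the wave function $\int_{\mathbf q}(\mathbf k\cdot\mathbf q)\,w(q)[\gamma(\mathbf k,\mathbf q)+\gamma(\mathbf q,\mathbf k)]$. By the Cauchy-Schwarz inequality, its norm is at most $3\alpha\epsilon G$.

For a state $X$ with at most $N$ excitations in the three modes $p_iw$, one has

$$\|\mathbf BX\|^2\le\epsilon N\|X\|^2,\qquad\|\mathbf B^\dagger X\|^2\le\epsilon(N+3)\|X\|^2.$$

Combining these estimates gives

$$\begin{aligned}
\|R_0\|&\le|\langle J|g\rangle-i\dot c|+\sqrt6\,\alpha\epsilon Z,\\
\|R_1\|&\le\|hg+cJ-i\dot g\|+6\alpha^2\epsilon G,\\
\|R_2^{\rm e}\|&\le\sqrt2\,\sigma\|J\|G,\\
\|R_2^{\rm o}\|&\le\sqrt6\,\alpha\epsilon+\|\dot\Phi_2\|+4\alpha\epsilon Z,\\
\|R_3\|&\le\|J\|Z+\sqrt6\,(\alpha+4\alpha^2)\,\epsilon G,\\
\|R_4\|&\le\sqrt{20}\,\alpha\epsilon Z .
\end{aligned}\tag{13}$$

These six vectors are mutually orthogonal and make up the entire residual.

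## IV. Three-body loss analysis

### A. Strong interactions

To derive Eq. (2), we fix the final time $t$ and choose

$$w=\sqrt n\,\frac{e^{-\rho}\sin\rho}{\rho},\qquad\rho=\frac{\kappa r}{\sqrt2},\qquad\kappa^2=\frac4{\sqrt3\,t}.$$

This profile is the known optimizer of the bound on $|w(0)|$ in terms of $\|w\|$ and $\|p^2w\|$ [17], although we do not rely on that property. Elementary integrals give

$$x=\frac{\sqrt2\pi n}{\kappa^3}<1.266\,nt^{3/2},\qquad\epsilon=\frac{\kappa^2x}3,\qquad\|J\|=\kappa^2\sqrt{3x}.\tag{14}$$

We let $c$ and $g$ evolve according to

$$i\dot c=\langle J|g\rangle,\qquad i\dot g=hg+cJ,\tag{15}$$

with $c(0)=(1+x)^{-1/2}$ and $g(0)=c(0)w$. This $g(0)$ lies in the form domain of $h$. It can be approximated in the form norm by radial functions in the operator domain, and the estimates below pass to the limit.

Equation (15) removes the first terms of $R_0$ and $R_1$. It conserves $|c|^2+G^2=1$, so that $\|\Phi\|\ge1$. It also gives $\dot G\le\|J\|$, so at times $t'\le t$

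$$G\le\sqrt x\,u,\qquad u=1+\sqrt3\,\kappa^2t'\in[1,5].$$

The energy $h[g]+2\,\mathrm{Re}\,(c^*\langle J|g\rangle)$ is conserved as well. Its initial value $-3\epsilon\,c(0)^2$ is negative, which implies $h[g]\le2\|J\|G$.

Next, we insert $i\dot g$ into Eq. (11). After symmetrization, the term $cJ$ contributes $\alpha c\,\mathbf B^\dagger\!\cdot\mathbf B^\dagger|0\rangle$ to $-i\dot\Phi_2$. For the term $hg$ we use $k/(k^2+q^2)\le1/k$ and Eq. (7). The result is

$$\|\dot\Phi_2\|\le\sqrt6\,\alpha\epsilon+2\alpha\sqrt{2\epsilon\,h[g]}\le\sqrt6\,\alpha\epsilon+4\alpha\sqrt{\epsilon\|J\|G}.$$

Equation (13) now becomes

$$\begin{aligned}\frac{\|R\|^2}{(\kappa^2x)^2}\le{}&6\sigma^2u^2+\Big[\sqrt{\tfrac83}\,\alpha+\frac{4\alpha\sqrt u}{3^{1/4}}+\tfrac43\sqrt{\tfrac23}\,\alpha^2xu\Big]^2\\&+xu^2\Big\{4\alpha^4+\Big[\sqrt2\,\alpha+\sqrt{\tfrac23}\,(\alpha+4\alpha^2)\Big]^2+\tfrac{52}{27}\alpha^4x\Big\}.\end{aligned}\tag{16}$$

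It remains to bound the initial angle. The state $\Phi_2$ is orthogonal to $|w\rangle$ by parity, so

$$\cos^2\vartheta(0)=\frac{e^{-x}(1+x)}{1+Z^2}.$$

With $\cos\vartheta\le e^{-\vartheta^2/2}$ and Eq. (12), this yields

$$\vartheta(0)^2\le\frac{x^2}2+Z^2\le x^2\Big(\frac12+\frac{2\alpha^2}3\Big).\tag{17}$$

**Case $M\ge m$.** Here $\alpha\le1/2$, and the condition $26\,nt^{3/2}\le\pi/2$ implies $x<0.08$. The braces in Eq. (16) are then below 4. Using $u\le\sqrt{5u}$ and $2\sqrt u\le1+u$, the right-hand side is at most

$$6.32u^2+(0.82+1.57\sqrt u)^2\le6.32u^2+3.76u+1.96\le(2.5u+1)^2 .$$

The last step holds on $[1,5]$ because the difference is concave and positive at both ends. Equation (8) gives

$$\vartheta(t)\le x\Big[\sqrt{\tfrac23}+\frac1{\sqrt3}\int_1^5(2.5u+1)\,du\Big]<20.45\,x<26\,nt^{3/2}.$$

**Arbitrary $M$.** Here $\alpha\le1$, and $38\,nt^{3/2}\le\pi/2$ implies $x<0.055$. The same steps bound the right-hand side of Eq. (16) by

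$$11.1u^2+(1.64+3.18\sqrt u)^2\le11.1u^2+15.33u+7.91\le(3.3u+2.6)^2 .$$

Hence $\vartheta(t)\le x\,(\sqrt{7/6}+50/\sqrt3)<38\,nt^{3/2}$. This completes the derivation of Eq. (2).

### B. Weak interactions

To derive Eq. (3), we take $M\ge m$ and measure lengths in units of $|a|$. The claim is then

$$\vartheta\le60\,nt+7y,\qquad y=\sqrt n\,t^{1/4},$$

whenever the right-hand side is at most $\pi/2$. For $t\le5$, Eq. (3) follows from Eq. (2), since $26\sqrt5<60$. We may thus assume $t\ge5$. Then $134y^2+7y\le\pi/2$, so $y<0.086$.

We choose a static reference state with $c=1$ and $w=g-v$, where

$$g=\sqrt n\,\frac{(1+2r)e^{-r}}r,\qquad v=\sqrt n\,\frac{(1+r/\Lambda)e^{-r/\Lambda}}r,\qquad\Lambda=\sqrt t .$$

The function $g$ obeys Eq. (5) with $a=-1$. The singularities cancel in $w$, which lies in $H^2$ and has $w(0)=\sqrt n$. With the Laplacian $\Delta$ taken at $r>0$, we have $J=\Delta g-\Delta v$ and $hg+J=-\Delta v$. The required integrals are

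$$G^2=\|\Delta g\|^2=10\pi n,\qquad\langle\Delta g|g\rangle=-6\pi n,$$

$$\|v\|^2=5\pi n\Lambda,\qquad\|\Delta v\|^2=\pi n/\Lambda^3,\qquad 3\epsilon\le\pi n(2+1/\Lambda).$$

A negative cross term was dropped in the last expression.

The overlap $\langle g|v\rangle$ increases with $\Lambda$ and equals $7\pi n>G^2/2$ at $\Lambda=1$. Therefore $x\le\|v\|^2$. Altogether,

$$G,\ \sqrt x\le\|v\|<0.341,\qquad\|J\|<1.095\,G,\qquad\epsilon<2.57\,n,\qquad Z<0.14\,\|v\|<0.048 .$$

We treat the term $b^\dagger(\Delta v)|0\rangle$ in $R_1$ separately. It contributes at most $t\|\Delta v\|=\sqrt\pi\,y$ to Eq. (8). Without it, the six norms in Eq. (13) are bounded, in order, by

$$22n,\quad1.4n,\quad49n,\quad3.5n,\quad8.3n,\quad0.3n.$$

They add in quadrature to less than $55n$.

For the initial angle we use the triangle inequality with the coherent state $|g\rangle$. Its angle with $|w\rangle$ is at most $\|v\|$. Its angle with $\Phi$ is at most $(G^4/2+Z^2)^{1/2}$, by the argument that led to Eq. (17). Since $t\ge5$,

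$$\vartheta(0)\le1.14\,\|v\|+G^2/\sqrt2\le4.52\,y+4.5\,nt .$$

With $\|\Phi\|\ge1$, the sum of all contributions is $\vartheta(t)\le6.3\,y+59.5\,nt$. This establishes Eq. (3).

### C. Comparison with the three-body solution

To judge the quality of Eq. (2), we evaluate the loss for $M=m$, $1/a=0$ and perfect three-body absorption. This subsection uses the lowest order of the density expansion, in the spirit of Ref. [9]. We do not bound its remainder, and Eqs. (2) and (3) do not depend on it.

At this order, $1-S$ is $n^2/2$ times the norm lost by a three-body wave function that initially equals 1. In the coordinates $\mathbf r_1$ and $(\mathbf r_2-\mathbf r_1/2)/\sqrt{3/4}$, which have Jacobian $(3/4)^{3/2}$, the problem separates into a hyperradius $\varrho$ and hyperangles [18]. Only the Efimov channel absorbs. Its exponent $s_0=0.4137$ is the positive root of

$$D(s)=s\cosh\frac{\pi s}2-\frac4{\sqrt3}\sinh\frac{\pi s}6 .$$

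The channel function is $\sum_{j=1,2}\sinh[s_0(\pi/2-\beta_j)]/(\sin\beta_j\cos\beta_j)$, with $\sin\beta_j=r_j/\varrho$. Its integral over the hyperangles is $32\pi^2\sinh(\pi s_0/2)/(4+s_0^2)$. By Green's identity, its squared norm is $16\pi^2\sinh(\pi s_0/2)D'(s_0)/s_0$. The constant function therefore has weight 24.1 in this channel.

Write the hyperradial function as $F/\varrho^2$. The purely ingoing solution with $F=\varrho^2$ at $t=0$ is

$$F=4it\,\frac{\Gamma(2+\nu/2)}{\Gamma(1+\nu)}\,\zeta^{\nu/2}\,{}_1F_1\!\Big(\frac\nu2-1;1+\nu;-\zeta\Big),$$

where $\nu=-is_0$ and $\zeta=\varrho^2/4it$. Its flux into the origin is

$$2s_0|F|^2\big|_{\varrho\to0}=4s_0(4+s_0^2)(1+e^{-\pi s_0})\,t^2=8.78\,t^2 .$$

Multiplying these factors and integrating over time gives

$$1-S\simeq23\,n^2\ell^6=0.052\,(t/t_n)^3 .\tag{18}$$

The powers of $n$ and $t$ in Eq. (2) are thus attained. The time scale of the bound is shorter than that of this example by a factor of 3.1.

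## V. Limits on the loss coefficient

We now set $M=m$ and restore units. Equation (2) implies, at all times,

$$1-S(t)\le1.55\,(t/t_n)^3 .\tag{19}$$

The mean lifetime $\tau=\int_0^\infty S\,dt$ satisfies

$$\tau\ge1.242^{-2/3}\,t_n\int_0^{\pi/2}\vartheta^{2/3}\sin2\vartheta\,d\vartheta\ge0.70\,t_n .\tag{20}$$

To bound the integral, put $\vartheta=\pi(1+\xi)/4$. The weight is even in $\xi$, with $\langle\xi^2\rangle=1-8/\pi^2$. The even part of $(1+\xi)^{2/3}$ is at least $1-(1-2^{-1/3})\xi^2$, so the integral exceeds 0.817.

In Eq. (3), the second term is at most $1.016\,(k_n|a|)^{3/4}$ throughout the range of validity. Integration then gives

$$\tau\ge\frac{0.38\,t_n}{k_n|a|}\Big[1-1.3\,(k_n|a|)^{3/4}\Big].\tag{21}$$

In the convention of Ref. [4], with two medium atoms lost per event, the impurity decay rate is $L_3n^2/3$. We therefore define $L_3^{\rm eff}=3/(n^2\tau)$ and obtain

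$$L_3^{\rm eff}\le\frac{E_n}{\hbar n^2}\,\min\Big\{4.3,\ \frac{7.9\,k_n|a|}{1-1.3\,(k_n|a|)^{3/4}}\Big\},\tag{22}$$

where the second entry applies when it is positive. These results have three consequences.

**Saturation.** The first entry of Eq. (22) replaces the substitution behind Eq. (1) with an inequality. It has the same density dependence and is about three times larger.

The measured plateau, $3.06(63)\times10^{-23}\,\mathrm{cm^6/s}$ [4], corresponds to $1.9(5)\,E_n/\hbar n^2$ at the peak density. To compare with it, we use the local density approximation for a Thomas-Fermi cloud, in which the mean of $t_n$ is 1.72 times its central value. For a small impurity fraction, the fit model of Ref. [4] has the decay rate $16L_3n^2/63\eta_3$, where $\eta_3$ is the number of medium atoms lost per impurity. Equation (20) then gives

$$L_3\lesssim3.3\,\eta_3\,E_n/\hbar n^2 .$$

For the observed range $\eta_3=2$ to $4$, the measurement lies a factor of three to seven below a ceiling that contains no short-range parameter.

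**Onset.** A constant $L_3$ predicts a loss linear in $t$, which always violates Eq. (19) at early times. Averaged over the cloud, the loss is at most $0.59\,(t/t_n)^3$. The decay implied by the measured plateau exceeds this for all $0<t\le0.4\,t_n$ and $2\le\eta_3\le4$. The fitted plateau must therefore be read as a time average.

For the parameters of Ref. [4], $t_n\approx2.9\,\mu$s, and this window is comparable to the preparation pulse. At a uniform density of $10^{13}\,\mathrm{cm^{-3}}$ one has $t_n\approx17\,\mu$s, so the same ejection sequence could resolve it.

**Efimov resonances.** The peak of the $a^4$ law diverges as the inelasticity parameter tends to zero [1]. The interpolation of Ref. [4] caps it at the plateau value for any $a$. The second entry of Eq. (22) is stronger. It lies below Eq. (1) for $k_n|a|\le0.12$ and vanishes linearly with $|a|$. In the dilute limit, $\hbar/\tau$ cannot exceed about six times the mean-field shift $4\pi\hbar^2n|a|/m$, even on a three-body or higher-body resonance.

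## VI. Conclusion

We have bounded the three-body loss of a mobile impurity in a BEC to all orders in the density. The loss probability grows at most as $n^2t^3$. The inverse lifetime is limited by $E_n/\hbar$ at strong coupling and by the mean-field shift at weak coupling, with explicit constants. These limits are independent of what happens when two or more medium atoms meet the impurity.

The bounds are exact for a single impurity created suddenly in an ideal, zero-temperature condensate with zero-range interactions. We have not bounded the corrections from the interaction range, the finite impurity fraction or the medium repulsion, although the medium mean-field energy in Ref. [4] is only about $0.005\,E_n$. The constants are not optimal, and the bounds do not explain the observed increase of $\eta_3$. Reference states that allow two atoms to reach the impurity may narrow the gap between Eqs. (18) and (19).
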